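\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hyperelliptic \'etale coverings on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hyperelliptic curves on complex abelian surfaces that are invariant under a Klein group of translations. Examples were known in geometric genus $5$ and $9$, and Bor\'owka, Grossi and Shatsila asked whether the genus can be arbitrarily high. We show that it can, and we find all the numerical possibilities: the linear system of a general $(1,d)$ polarised surface contains such a curve of genus $g$ if and only if $g=4h-3$ with $h\geq 2$, $4$ divides $d$ and $d\geq 2h(h-1)$. In the case of equality the curve is unique up to translation and we describe its singularities. Using non-Galois \'etale coverings, we also prove that the genus of a smooth hyperelliptic curve in a complex abelian variety of dimension $n$ is not bounded by any polynomial in $n$.
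\end{abstract}

\maketitle

\section{Introduction}

A hyperelliptic curve on an abelian surface can be translated so that its hyperelliptic involution is induced by $-1$. Its Weierstrass points then lie over the sixteen $2$-torsion points, and this restricts the curve considerably. For instance, if the curve is smooth then its genus is at most $5$, see \cite[Theorem 2.8]{BO}. Smooth curves of genus $4$ and $5$ were constructed in \cite{BS} and \cite{BO}. The one of genus $5$ lies on a $(1,4)$ polarised surface. It is invariant under a Klein group of translations, and so it is an \'etale Klein covering of a curve of genus $2$.

Singular curves are much more numerous. Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} determined the geometric genera of hyperelliptic curves in the linear system of a general $(1,d)$ polarised surface. Counting formulas were found in \cite{R} and \cite{BOPY}, and they are enumerative under a transversality hypothesis. Less is known about the geometry of individual curves. Recently, examples for small $d$ have been obtained in \cite{HMM} by Fourier--Mukai methods, and in \cite{BGS} for $d\leq 15$ by means of symmetric theta functions.

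Among the curves of \cite{BGS} there is a second Klein covering, of genus $9$ on a $(1,12)$ polarised surface. The existence of such curves is not automatic. Every hyperelliptic curve has hyperelliptic Klein coverings, and every curve on an abelian surface has Klein coverings induced by isogenies, but here one covering has to be of both kinds. This led Bor\'owka, Grossi and Shatsila to ask whether there exist hyperelliptic Klein coverings of arbitrarily high genus locally embedded into abelian surfaces. Our main result answers the question and gives the exact range in which such coverings occur. The terminology is fixed in Definition \ref{def:klein}.
\vspace{0.2cm}

\textbf{Theorem \ref{thm:main}.}
\textit{A general $(1,d)$ polarised abelian surface $(A,L)$ contains a hyperelliptic Klein covering of genus $g$ and class $L$ if and only if
$$g=4h-3\ \text{ for some } h\geq 2,\qquad 4\mid d,\qquad d\geq 2h(h-1).$$
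In this case the curve can be chosen to be immersed.}
\vspace{0.2cm}

If we do not fix the class, then one surface is enough for all genera.
\vspace{0.2cm}

\textbf{Corollary \ref{cor:classes}.}
\textit{A very general $(1,d)$ polarised abelian surface contains a hyperelliptic Klein covering if and only if $4\mid d$. It then contains one of every genus $g\geq 5$ with $g\equiv 1 \bmod 4$.}
\vspace{0.2cm}

The two known examples correspond to $(h,d)=(2,4)$ and $(3,12)$, so they lie on the boundary of our range. They turn out to be the first members of an infinite series.
\vspace{0.2cm}

\textbf{Theorem \ref{thm:extremal}.}
\textit{Let $(A,L)$ be general of type $(1,2h(h-1))$, with $h\geq2$. The largest genus of a hyperelliptic curve of class $L$ is $4h-3$. Up to translation there is exactly one curve of this genus, and it is a Klein covering. A suitable translate has ordinary points of multiplicity $\lfloor h/2\rfloor-(-1)^h$ at the four points of $K(L)\cap A[2]$, ordinary points of multiplicity $\lfloor h/2\rfloor$ at the other twelve $2$-torsion points, and is smooth elsewhere.}
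\vspace{0.2cm}

To construct the curves, we start with an elliptic curve on which $h-1$ pairs of opposite points are identified. We smooth the nodes at speeds given by a partition of $d/4$ into $h-1$ distinct parts. Such a partition exists exactly when $d/4\geq h(h-1)/2$. The choice of the nodal curve follows the degeneration used in \cite{KLM}. However, we work with period matrices, which lets us identify the coverings induced by isogenies. The criterion of \cite[Theorem 4.7]{BO} then shows that one of them is hyperelliptic.

In the last part of the paper we ask how many dimensions are needed in order to remove the singularities. Let $\gamma(n)$ be the largest genus of a smooth hyperelliptic curve embedded in a complex abelian variety of dimension $n\geq 2$. Thus $\gamma(2)=5$, and counting $2$-torsion points gives an exponential upper bound. We show that no polynomial bound holds.
\vspace{0.2cm}

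\textbf{Theorem \ref{thm:growth}.}
\textit{As $n\ra\infty$, we have}
$$\exp\Big((\sqrt2+o(1))\sqrt{n\log n}\Big)\ \leq\ \gamma(n)\ \leq\ 2^{2n-1}-1.$$

We do not know the true order of growth of $\gamma(n)$.

The paper is arranged as follows. Section 2 fixes the notation and proves that the conditions of Theorem \ref{thm:main} are necessary. In Section 3 we construct hyperelliptic curves with prescribed periods. Section 4 contains the proofs of the results on Klein coverings, and Section 5 deals with abelian varieties of higher dimension.

\section{Preliminaries}

We work over $\CC$, and our reference for abelian varieties is \cite{BL}. Let $A=V/\Lambda$ be an abelian surface with a polarisation $L$ of type $(1,d)$, and let $E$ be the corresponding alternating form on $\Lambda$. Then $L^2=2d$ and $K(L)\simeq(\ZZ/d\ZZ)^2$. The form $E$ induces a pairing $(u,v)\mapsto E(2u,2v)\bmod 2$ on $A[2]=\frac12\Lambda/\Lambda$, whose radical is
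$$G_L=K(L)\cap A[2].$$
For even $d$ this is a Klein group, that is, $G_L\simeq(\ZZ/2\ZZ)^2$.

The moduli space $\mathcal A_{1,d}$ of such surfaces is irreducible. A property holds for a \textit{general} surface if it holds outside a proper closed subvariety of $\mathcal A_{1,d}$. It holds for a \textit{very general} surface if it holds outside countably many of them. The N\'eron--Severi group of a very general surface is generated by $L$.

\begin{defn}\label{def:klein}
A \textit{hyperelliptic curve of genus $g$ on $A$} is a curve $D=f(C)$, where $C$ is a smooth hyperelliptic curve of genus $g\geq2$ and $f:C\ra A$ is birational onto its image. It is \textit{immersed} if $df$ vanishes nowhere, and it is \textit{of class $L$} if $D$ is numerically equivalent to $L$. We call $D$ a \textit{hyperelliptic Klein covering} if the group
$$\Stab(D)=\{a\in A:\ D+a=D\}$$
contains a Klein group.
\end{defn}

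In the language of \cite{BGS}, $C$ is locally embedded into $A$. The group $\Stab(D)$ lifts to a group of automorphisms of $C$, which acts freely. Hence, for a Klein group $G\subset\Stab(D)$, the map $C\ra C/G$ is an \'etale Klein covering. It is induced by the isogeny $A\ra A/G$, and $C/G$ is locally embedded into $A/G$.

Let $\iota$ be the hyperelliptic involution of $C$. The point $f(x)+f(\iota x)$ does not depend on $x$, because every map from $\PP^1$ to $A$ is constant. After a translation we may therefore assume that $f\circ\iota=-f$, and we then say that $D$ is \textit{normalised}. A normalised curve is symmetric, its Weierstrass points are mapped to $A[2]$, and its translates by $2$-torsion points are normalised too.

\begin{lem}\label{lem:stab}
For a hyperelliptic curve $D$ on $A$, the group $\Stab(D)$ is contained in $A[2]$ and has order at most $4$.
\end{lem}

\begin{proof}
We may assume that $D$ is normalised. The lift of $a\in\Stab(D)$ commutes with $\iota$, as does every automorphism of $C$. Hence $-(x+a)=-x+a$ for $x\in D$, so $2a=0$. Since $\iota$ has fixed points, it is not the lift of a translation. Thus $\Stab(D)$ acts faithfully on $C/\langle\iota\rangle=\PP^1$. An elementary abelian $2$-subgroup of $\mathrm{PGL}_2(\CC)$ has order at most $4$.
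\end{proof}

\subsection{A necessary condition}
Let $D$ be a normalised hyperelliptic curve of genus $g$. For $v\in A[2]$, let $n(v)$ be the number of Weierstrass points of $C$ over $v$, and put $m(v)=\mult_vD$. Both functions are invariant under $\Stab(D)$. The following facts are well known; compare \cite[Section 2]{BO} and \cite[Section 2]{BGS}.

\begin{lem}\label{lem:mult}
Let $E_D$ be the alternating form of the class of $D$. Then:
\begin{itemize}
\item[(a)] $\sum_v n(v)=2g+2$, and for every $v$ we have $n(v)\leq m(v)$ and $n(v)\equiv m(v)\bmod 2$.
\item[(b)] $\sum_v m(v)^2\leq D^2+4$.
\item[(c)] $m(u+v)+m(u)+m(v)+m(0)\equiv E_D(2u,2v)\bmod 2$ for all $u,v\in A[2]$.
\end{itemize}
\end{lem}

\begin{proof}
The number $m(v)$ is the sum of the multiplicities of the branches of $D$ at $v$. Near a Weierstrass point, $f-v$ is an odd function of a suitable local coordinate, so the corresponding branch has odd multiplicity. The other branches at $v$ are exchanged in pairs by $\iota$. This proves (a).

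Let $\widetilde A$ be the blow-up of $A$ at $A[2]$ and let $\widetilde D$ be the strict transform of $D$. Then $\widetilde D$ is the pullback of an irreducible curve $R$ on the K3 surface $\widetilde A/\langle-1\rangle$. By adjunction $R^2\geq-2$, so
$$D^2-\sum_v m(v)^2=\widetilde D^2=2R^2\geq-4,$$
which is (b).

Let $\chi$ be the semicharacter of $\mathcal O_A(D)$. By \cite[Proposition 4.7.2]{BL}, we have $(-1)^{m(v)-m(0)}=\chi(2v)$. Now (c) is the identity $\chi(\lambda+\mu)=\chi(\lambda)\chi(\mu)(-1)^{E_D(\lambda,\mu)}$.
\end{proof}

\begin{lem}\label{lem:squares}
Let $h\geq2$ and let $n_1,\ldots,n_{16}$ be integers with $\sum n_i\geq 8h-4$. Then $\sum n_i^2\geq 4h(h-1)+4$. If equality holds, then $\sum n_i=8h-4$, twelve of the $n_i$ are equal to $\lfloor h/2\rfloor$ and the other four are equal to $\lfloor h/2\rfloor-(-1)^h$.
\end{lem}

\begin{proof}
Write $h=2k+1$ or $h=2k+2$. Summing the inequalities $(n_i-k)(n_i-k-1)\geq0$, we get
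$$\sum n_i^2\geq(2k+1)\sum n_i-16k(k+1)\geq(2k+1)(8h-4)-16k(k+1).$$
In both cases the last expression equals $4h(h-1)+4$. Equality forces $\sum n_i=8h-4$ and $n_i\in\{k,k+1\}$ for all $i$. The value $k+1$ is then taken $8h-4-16k$ times, which is $4$ for odd $h$ and $12$ for even $h$.
\end{proof}

\begin{prop}\label{prop:necessary}
Let $D$ be a hyperelliptic curve of genus $g$ on an abelian surface $A$, with $D^2=2d$.
\begin{itemize}
\item[(a)] If $g\geq 4h-3$ for some $h\geq 2$, then $d\geq 2h(h-1)$.
\item[(b)] If $D$ is a Klein covering, then $g=4h-3$ for some $h\geq2$, and $4\mid d$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $D$ is normalised. In the situation of (a) we have $\sum n(v)\geq 8h-4$, so Lemmas \ref{lem:mult} and \ref{lem:squares} give
\begin{equation}\label{eq:chain}
4h(h-1)+4\leq\sum_v n(v)^2\leq\sum_v m(v)^2\leq 2d+4.
\end{equation}
For (b), let $G=\Stab(D)$ and let $h$ be the genus of $C/G$. The Hurwitz formula reads $g-1=4(h-1)$, and $g\geq 2$ gives $h\geq2$. Moreover, $D$ is the pullback of a curve $D'$ on $A/G$. Hence $2d=4D'^2$, and $D'^2$ is even.
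\end{proof}

The bound in (a) agrees with the one found for general surfaces in \cite{KLM}.

\section{Hyperelliptic curves close to a nodal curve}

Throughout this section we fix integers $0<k_1<\cdots<k_r$, where $r\geq1$, and we put
$$h=r+1,\qquad e=k_1+\cdots+k_r.$$
Our aim is to construct curves of genus $h$ on $(1,e)$ polarised surfaces, together with their maps on first homology.

For $\sigma$ in the upper half-plane, let $F_\sigma=\CC/(\ZZ+\sigma\ZZ)$, with coordinate $\zeta$ and Weierstrass function $\wp$. Put
$$\epsilon_1=\wp\big(\tfrac12\big),\qquad \epsilon_2=\wp\big(\tfrac{1+\sigma}2\big),\qquad \epsilon_3=\wp\big(\tfrac\sigma2\big).$$
Let $\Pi_\sigma$ be the open parallelogram with vertices $(\pm1\pm\sigma)/2$. Its sides give two circles $a_0$ and $b_0$ on $F_\sigma$, oriented in the directions $1$ and $\sigma$. The circle $a_0$ is the preimage under $\wp$ of an arc joining $\epsilon_3$ to $\epsilon_2$, and $b_0$ is the preimage of an arc joining $\epsilon_1$ to $\epsilon_2$.

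Fix $\sigma^0$, and choose $z^0\neq0$ so small that all the points $x_j^0=k_jz^0/2$ lie in $\Pi_{\sigma^0}$. Since the $k_j$ are distinct and positive, the $2r$ points $\pm x_j^0$ are distinct and non-zero. Let $B\subset\CC^{2r+1}$ be a small polydisc with centre
$$\beta^0=(\sigma^0,x_1^0,\ldots,x_r^0,0,\ldots,0).$$
For $\beta=(\sigma,x_1,\ldots,x_r,t_1,\ldots,t_r)\in B$, consider the double covering $H_\beta$ of $\PP^1$ given by
\begin{equation}\label{eq:curve}
Y^2=4(X-\epsilon_1)(X-\epsilon_2)(X-\epsilon_3)\prod_{j=1}^r\Big(\big(X-\wp(x_j)\big)^2-t_j\Big).
\end{equation}
If all the $t_j$ are non-zero, then $H_\beta$ is a smooth hyperelliptic curve of genus $h$. If all of them vanish, then $H_\beta$ is the nodal curve obtained from $F_\sigma$ by identifying $x_j$ with $-x_j$ for every $j$.

We choose a symplectic basis $a_0,\ldots,a_r,b_0,\ldots,b_r$ of the homology of the smooth curves $H_\beta$ as follows. The cycles $a_0$ and $b_0$ are the preimages of the two arcs above. For $j\geq1$, the vanishing cycle $a_j$ comes from a small positive loop around $x_j$. The cycle $b_j$ comes from a path in $\Pi_\sigma$ going from $-x_j$ to $x_j$, closed up through the $j$-th neck. We take these paths pairwise disjoint. Going around $t_j=0$ changes $b_j$ by a multiple of $a_j$.

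Let $\omega_0,\ldots,\omega_r$ be the holomorphic forms with $\int_{a_j}\omega_i=\delta_{ij}$. We write
$$\tau_{ij}=\int_{b_j}\omega_i=\tau_{ji},\qquad \omega=\omega_1+\cdots+\omega_r.$$
The behaviour of the $\tau_{ij}$ near a nodal curve is classical, see \cite[Chapter III]{F}. We recall the argument in the form that we need.

\begin{lem}\label{lem:periods}
If $B$ is small enough, then:
\begin{itemize}
\item[(a)] $\tau_{00}$ and the $\tau_{ij}$ with $i\neq j$ extend to holomorphic functions on $B$. On the locus $t_1=\cdots=t_r=0$ we have $\tau_{00}=\sigma$ and $\tau_{0j}=2x_j$.
\item[(b)] For $j\geq1$, the function $\exp(2\pi i\tau_{jj})/t_j$ extends to a nowhere vanishing holomorphic function on $B$.
\item[(c)] On the smooth curves $H_\beta$, the forms $\omega_0$ and $\omega$ have no common zero.
\end{itemize}
\end{lem}

\begin{proof}
The spaces of sections of the dualising sheaves of the $H_\beta$ form a vector bundle of rank $h$ on $B$. On the central fibre, the periods over $a_0,\ldots,a_r$ identify this space with $\CC^h$. Hence, for small $B$, the $\omega_i$ are holomorphic sections of the relative dualising sheaf. When all the $t_j$ vanish we have $\omega_0=d\zeta$, while $\omega_j$ has simple poles with residues $\pm1/(2\pi i)$ at $\pm x_j$ and no other poles.

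By \eqref{eq:curve}, near the $j$-th node the family has an equation $UW=t_j$, where $U$ is a coordinate on the branch through $x_j$. There $\omega_i=\varphi\,dU/U$, with $\varphi$ holomorphic in $U$, $W$ and the remaining parameters. Expand $\varphi$ in powers of $U$ and $W$. By the normalisation of $\omega_i$, the terms involving $U^lW^l$ add up to the constant $\delta_{ij}/(2\pi i)$. Their integral across the neck is $\delta_{ij}\log(t_j)/(2\pi i)$ plus a constant. The integral of the other terms is holomorphic on $B$, and so are the integrals over $b_0$ and over the part of $b_j$ outside the neck. This proves the extension statements in (a) and (b). The values in (a) are the integrals of $d\zeta$ over $b_0$ and from $-x_j$ to $x_j$.

On the central fibre, $\omega_0$ generates the dualising sheaf at the smooth points and $\omega$ generates it at the nodes. Since the family is proper, the two forms generate it on all nearby fibres, which gives (c).
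\end{proof}

\subsection{Prescribing the periods}
For $(\tau,z,w)\in\CC^3$, consider the vectors
\begin{equation}\label{eq:lattice}
\lambda_1=(1,0),\qquad \mu_1=(\tau,ez),\qquad \lambda_2=(0,1),\qquad \mu_2=(z,w).
\end{equation}
If $\im\tau>0$ and $\im\tau\cdot\im w>e(\im z)^2$, they generate a lattice $\Lambda'\subset\CC^2$. We put $A'=\CC^2/\Lambda'$.

\begin{thm}\label{thm:construction}
There is a non-empty open set $\Omega\subset\CC^3$ with the following property. For every $(\tau,z,w)\in\Omega$ there are a smooth curve $H=H_\beta$ and an immersion $f':H\ra A'$ which induces the map
\begin{equation}\label{eq:homology}
a_0\mapsto\lambda_1,\qquad b_0\mapsto\mu_1,\qquad a_j\mapsto\lambda_2,\qquad b_j\mapsto k_j\mu_2\qquad(j\geq1)
\end{equation}
on first homology. The map $f'$ is birational onto its image, and $f'(H)$ defines a polarisation of type $(1,e)$. Up to sign, its alternating form $E'$ is given by $E'(\lambda_1,\mu_1)=e$ and $E'(\lambda_2,\mu_2)=1$, the two planes being orthogonal.
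\end{thm}

\begin{proof}
For $j\geq1$, put $T_j=\exp\big(2\pi i(\tau_{1j}+\cdots+\tau_{rj})\big)$. By Lemma \ref{lem:periods}, $T_j$ is the product of $t_j$ and a nowhere vanishing holomorphic function on $B$. Consider
$$\Phi=(\tau_{00},\tau_{01},\ldots,\tau_{0r},T_1,\ldots,T_r):B\ra\CC^{2r+1}.$$
On the locus $t_1=\cdots=t_r=0$ we have $\Phi=(\sigma,2x_1,\ldots,2x_r,0,\ldots,0)$, and the matrix $(\partial T_i/\partial t_j)$ is diagonal and invertible. So the Jacobian matrix of $\Phi$ at $\beta^0$ is block triangular and invertible. Therefore $\Phi(B)$ contains a neighbourhood of
$$\Phi(\beta^0)=(\sigma^0,k_1z^0,\ldots,k_rz^0,0,\ldots,0).$$

Let $\Omega$ consist of the triples with $(\tau,z)$ close to $(\sigma^0,z^0)$ and $\im w$ large. For such a triple, $\Lambda'$ is a lattice and there is $\beta\in B$ with
$$\Phi(\beta)=\big(\tau,k_1z,\ldots,k_rz,\exp(2\pi ik_1w),\ldots,\exp(2\pi ik_rw)\big).$$
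None of the $T_j$ vanishes at $\beta$, so $H=H_\beta$ is smooth. Adding a multiple of $a_j$ to $b_j$ keeps the basis symplectic and changes only $\tau_{jj}$, by an integer. Thus we may assume that
$$\tau_{00}=\tau,\qquad \tau_{0j}=k_jz,\qquad \tau_{1j}+\cdots+\tau_{rj}=k_jw\qquad(j\geq1).$$

We now compute the periods of the pair $(\omega_0,\omega)$. Over $a_0$ we get $(1,0)$, and over $a_j$ we get $(0,1)$. Over $b_j$ we get $(k_jz,k_jw)$. Over $b_0$, the symmetry of the period matrix gives $(\tau_{00},\sum_{j\geq 1}\tau_{0j})=(\tau,ez)$. Hence integration of $(\omega_0,\omega)$ defines a map $f':H\ra A'$ satisfying \eqref{eq:homology}. It is an immersion by Lemma \ref{lem:periods}(c).

The class of $H$ in $H_2(JH,\ZZ)=\bigwedge^2H_1(H,\ZZ)$ is $\sum_{i=0}^r a_i\wedge b_i$. Consequently
$$f'_*[H]=\lambda_1\wedge\mu_1+e\,\lambda_2\wedge\mu_2.$$
This class is primitive, so $f'$ has degree $1$ onto its image. It is effective and has non-zero square, so it is ample. Its Poincar\'e dual is the form described in the statement.
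\end{proof}

\section{Klein coverings}

Let $H$ be a hyperelliptic curve and let $P_1,P_2,P_3$ be three of its Weierstrass points. By \cite[Theorem 4.7(b)]{BO}, the \'etale Klein covering of $H$ defined by the $2$-torsion points $P_1-P_2$ and $P_3-P_2$ is hyperelliptic. For the curves of Section 3, a covering of this kind is induced by an isogeny.

Let $f':H\ra A'$ be as in Theorem \ref{thm:construction}, and put
$$\Lambda=\langle2\lambda_1,2\mu_1,\lambda_2,\mu_2\rangle\subset\Lambda',\qquad A=\CC^2/\Lambda.$$
The kernel of the isogeny $\pi:A\ra A'$ is the Klein group $G=\Lambda'/\Lambda$. Let $C=H\times_{A'}A$ and let $f:C\ra A$ be the projection.

\begin{prop}\label{prop:pullback}
The curve $f(C)$ is an immersed hyperelliptic Klein covering of genus $4h-3$. It defines a polarisation of type $(1,4e)$. As $(\tau,z,w)$ runs through $\Omega$, these polarised surfaces fill a non-empty open subset of $\mathcal A_{1,4e}$ in the Euclidean topology.
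\end{prop}

\begin{proof}
The \'etale covering $C\ra H$ is given by the homomorphism $H_1(H,\ZZ)\ra\Lambda'/\Lambda$. By \eqref{eq:homology}, it sends $a_0$ and $b_0$ to generators and kills $a_j$ and $b_j$ for $j\geq1$. It is surjective, so $C$ is connected and has genus $4h-3$. Its two coordinates are the intersection numbers with $b_0$ and with $a_0$, modulo $2$.

Recall that $b_0$ is the preimage of an arc joining $\epsilon_1$ to $\epsilon_2$. The function $(X-\epsilon_1)/(X-\epsilon_2)$ has a square root on the complement of this arc, and the root changes sign across the arc. So the double covering of $H$ defined by intersection with $b_0$ is obtained by adjoining this square root. The same holds for $a_0$, with $\epsilon_3$ in place of $\epsilon_1$. Therefore $\CC(C)=M(Y)$, where
$$M=\CC\left(X,\ \sqrt{\frac{X-\epsilon_1}{X-\epsilon_2}},\ \sqrt{\frac{X-\epsilon_3}{X-\epsilon_2}}\right).$$
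Thus $C\ra H$ is the covering attached to the Weierstrass points over $\epsilon_1,\epsilon_2,\epsilon_3$, and $C$ is hyperelliptic. One can also see this directly. The field $M$ defines a Klein covering of $\PP^1$ with three branch points, so it has genus $0$, and $[\CC(C):M]=2$.

Since $\pi$ is \'etale, $f$ is an immersion and is birational onto $f(C)=\pi^{-1}(f'(H))$. This curve is invariant under $G$. Its alternating form is the restriction of $E'$ to $\Lambda$. Up to sign, it takes the value $4e$ on $(2\lambda_1,2\mu_1)$ and the value $1$ on $(\lambda_2,\mu_2)$, so it has type $(1,4e)$.

Finally, multiply the first coordinate of $\CC^2$ by $2e$. By \eqref{eq:lattice}, the basis $2\mu_1,\mu_2,2\lambda_1,\lambda_2$ of $\Lambda$ becomes the set of columns of the period matrix $(Z,\diag(4e,1))$, where
$$Z=\begin{pmatrix}4e\tau&2ez\\2ez&w\end{pmatrix}.$$
These matrices $Z$ fill an open subset of the Siegel upper half-space.
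\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{thm:main}
A general $(1,d)$ polarised abelian surface $(A,L)$ contains a hyperelliptic Klein covering of genus $g$ and class $L$ if and only if
$$g=4h-3\ \text{ for some } h\geq 2,\qquad 4\mid d,\qquad d\geq 2h(h-1).$$
In this case the curve can be chosen to be immersed.
\end{thm}

\begin{proof}
By Proposition \ref{prop:necessary}, the conditions are necessary on every surface. Suppose that they hold, and put $e=d/4$ and $r=h-1$. Then $e\geq r(r+1)/2$, so the integers
$$k_j=j\quad(1\leq j<r),\qquad k_r=e-\frac{r(r-1)}2$$
satisfy $0<k_1<\cdots<k_r$ and have sum $e$. By Proposition \ref{prop:pullback}, the set $S\subset\mathcal A_{1,d}$ of surfaces containing an immersed hyperelliptic Klein covering of genus $g$ and class $L$ has non-empty interior in the Euclidean topology.

The set $S$ is constructible. Indeed, over a finite covering of $\mathcal A_{1,d}$ there is a universal surface, and its curves of class $L$ are parametrised by a scheme of finite type. The following conditions on a curve are constructible: being integral, having a hyperelliptic normalisation of genus $g$, being immersed, and being invariant under a Klein subgroup of $A[2]$. A constructible subset of an irreducible variety with non-empty Euclidean interior contains a dense Zariski open subset. This completes the proof.
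\end{proof}

\begin{cor}\label{cor:classes}
A very general $(1,d)$ polarised abelian surface contains a hyperelliptic Klein covering if and only if $4\mid d$. It then contains one of every genus $g\geq 5$ with $g\equiv 1 \bmod 4$.
\end{cor}

\begin{proof}
Let $D$ be a normalised hyperelliptic Klein covering of genus $4h-3$, and let $G=\Stab(D)$. As $A$ is very general, $D$ is numerically equivalent to $lL$ for some $l\geq 1$. The function $n$ descends to $A[2]/G\simeq\FF_2^2$. Its four values add up to $(8h-4)/4=2h-1$, which is odd.

Suppose that $l$ is even. By Lemma \ref{lem:mult}(a) and (c), the reduction of $n$ modulo $2$ is then an affine linear function. But the four values of an affine linear function on $\FF_2^2$ add up to zero, a contradiction. So $l$ is odd. Proposition \ref{prop:necessary}(b) gives $4\mid l^2d$, hence $4\mid d$.

Conversely, assume that $4\mid d$ and let $h\geq2$. Choose an odd integer $N$ with $N^2d\geq2h(h-1)$. Take a symplectic basis of the lattice of $A$, and multiply by $N$ the two vectors whose pairing is $d$. This defines an isogeny $\psi:A_1\ra A$ of degree $N^2$ such that $\psi^*L$ has type $(1,N^2d)$. The corresponding period matrices are related by an automorphism of the Siegel space. So, for very general $A$, Theorem \ref{thm:main} applies to $A_1$ and gives a hyperelliptic Klein covering $D_1\subset A_1$ of genus $4h-3$.

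By Lemma \ref{lem:stab}, $\Stab(D_1)$ meets the odd order group $\ker\psi$ trivially. Hence $D_1\cap(D_1+a)$ is finite for every non-zero $a\in\ker\psi$, so $\psi$ is birational on $D_1$. The curve $\psi(D_1)$ is invariant under the Klein group $\psi(\Stab(D_1))$.
\end{proof}

\subsection{The extremal curves}
When $d=2h(h-1)$, all the inequalities in \eqref{eq:chain} are equalities for a curve of genus $4h-3$. This is enough to determine the curve. Below, a point of multiplicity $0$ is a point that does not lie on the curve.

\begin{thm}\label{thm:extremal}
Let $(A,L)$ be general of type $(1,2h(h-1))$, with $h\geq2$. The largest genus of a hyperelliptic curve of class $L$ is $4h-3$. Up to translation there is exactly one curve of this genus, and it is a Klein covering. A suitable translate has ordinary points of multiplicity $\lfloor h/2\rfloor-(-1)^h$ at the four points of $K(L)\cap A[2]$, ordinary points of multiplicity $\lfloor h/2\rfloor$ at the other twelve $2$-torsion points, and is smooth elsewhere.
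\end{thm}

\begin{proof}
Put $d=2h(h-1)$. A curve of genus $4h-3$ exists by Theorem \ref{thm:main}. Let $D$ be any normalised hyperelliptic curve of class $L$ and genus $g\geq4h-3$. Then equality holds throughout \eqref{eq:chain}, so $m=n$ and $\sum m(v)^2=2d+4$. By Lemma \ref{lem:squares}, we have $g=4h-3$. Moreover, $m$ takes the value $\lfloor h/2\rfloor-(-1)^h$ on a set $\Sigma$ of four points, and the value $\lfloor h/2\rfloor$ on the remaining twelve.

Let $a\in G_L$. By Lemma \ref{lem:mult}(c), the parity of $m(v+a)-m(v)$ does not depend on $v$. It cannot be odd, for then translation by $a$ would exchange $\Sigma$ with its complement. So $\Sigma$ is invariant under $G_L$, which means that it is a coset of $G_L$. After translating $D$ by a $2$-torsion point, we may assume that $\Sigma=G_L$.

Let $D_1$ and $D_2$ be irreducible curves of class $L$ with these multiplicities at the points of $A[2]$. If they were different, we would get
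$$2d=D_1\cdot D_2\geq\sum_v m(v)^2=2d+4.$$
Hence $D_1=D_2$, which proves uniqueness. Applying this to $D$ and $D+a$ for $a\in G_L$, we see that $\Stab(D)=G_L$.

It remains to describe the singularities. The strict transform $\widetilde D$ of $D$ on the blow-up of $A[2]$ has arithmetic genus
$$d+1-\sum_v\frac{m(v)(m(v)-1)}2=d+1-(d+2)+(g+1)=g.$$
So $\widetilde D$ is smooth and is isomorphic to $C$. In particular, $D$ is smooth outside $A[2]$. The exceptional curve over $v$ meets $\widetilde D$ in at least $n(v)=m(v)$ distinct points, so $v$ is an ordinary point of multiplicity $m(v)$.
\end{proof}

\begin{rem}
The translates of $D$ that lie in $|L|$ form one orbit of $K(L)$, with stabiliser $G_L$. Hence $|L|$ contains exactly $d^2/4=h^2(h-1)^2$ hyperelliptic curves of genus $4h-3$. For $h=2$ and $h=3$ we recover the $4$ smooth curves of \cite{BO} and the $36$ four-nodal curves of \cite{BGS}. The next member of the series has genus $13$ and twelve nodes, and lies on a $(1,24)$ polarised surface. It is followed by a curve of genus $17$ with twelve nodes and four triple points, on a $(1,40)$ polarised surface.
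\end{rem}

\begin{rem}
Generality is used in the proof of Theorem \ref{thm:extremal} only for the existence of the curve. In this extremal case the existence could also be taken from \cite{KLM}, and the Klein group then comes from uniqueness. For $d>2h(h-1)$ this argument says nothing about the stabiliser, and we need the construction of Section 3.
\end{rem}

\section{Smooth curves in higher dimension}

We now turn to the number $\gamma(n)$ defined in the introduction. By the argument of Section 2, a smooth hyperelliptic curve in an abelian variety $A$ of dimension $n$ can be translated so that its Weierstrass points lie in $A[2]$. Hence
\begin{equation}\label{eq:upper}
2\gamma(n)+2\leq2^{2n}.
\end{equation}
For a lower bound we use hyperelliptic \'etale coverings that are not Galois. They come from isogenies of elliptic curves, which were used to produce \'etale coverings of hyperelliptic curves in \cite{BT}.

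Let $H$ be a curve of genus $2$. Choose four of the six branch points of $H\ra\PP^1$, and let $F\ra\PP^1$ be the double covering branched at them. We take a ramification point as the origin of $F$, so that $\PP^1=F/\pm$. An isogeny $\psi:F'\ra F$ induces a map $\bar\psi:F'/\pm\ra F/\pm$ of the same degree between rational curves. Let $H_\psi$ be the normalisation of $H\times_{F/\pm}(F'/\pm)$.

\begin{lem}\label{lem:lattes}
The curve $H_\psi$ is connected and hyperelliptic, the map $H_\psi\ra H$ is \'etale of degree $\deg\psi$, and $H_\psi$ has genus $\deg\psi+1$.
\end{lem}

\begin{proof}
Since $\psi$ is \'etale, $\bar\psi$ is ramified only over the four chosen points, and only with index $2$. The map $H\ra\PP^1$ has index $2$ over these points, so $H_\psi\ra H$ is \'etale by Abhyankar's lemma. The double covering $H_\psi\ra F'/\pm$ is branched at the preimages of the two remaining branch points of $H$. Thus $H_\psi$ is connected and hyperelliptic. Its genus is given by the Hurwitz formula.
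\end{proof}

The point is that the degrees of these coverings multiply, while the dimensions of their Jacobians only add up.

\begin{prop}\label{prop:embedding}
Let $N>1$ be a squarefree integer. Every curve of genus $2$ has a hyperelliptic \'etale covering of genus $N^2+1$ which can be embedded into an abelian variety of dimension $2+2\sum_{p\mid N}(p-1)$.
\end{prop}

\begin{proof}
Let $C=H_{[N]}$, where $[N]:F\ra F$ is multiplication by $N$. For each prime $p\mid N$, choose two different subgroups $Z_{p,1},Z_{p,2}\subset F[p]$ of order $p$. For $\alpha=(p,i)$, put $K_\alpha=F[N/p]+Z_{p,i}$. Then $\bigcap_\alpha K_\alpha=0$. Moreover, $[N]$ factors through an isogeny $\psi_\alpha:F/K_\alpha\ra F$ of degree $p$. The curve $H_\alpha=H_{\psi_\alpha}$ has genus $p+1$, and we have \'etale maps $C\ra H_\alpha\ra H$.

Let $Y$ be the fibre product of all the $H_\alpha$ over $H$. We claim that $C\ra Y$ is an embedding. Both curves are \'etale over $H$, so $C$ is an \'etale covering of a component of $Y$. It is enough to show that this covering has degree $1$.

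Take two points of $C$ with the same general image in $Y$, and let $\pm P$ and $\pm Q$ be their images in $F/\pm$. We may assume that $P$ is not a torsion point. For each $\alpha$, either $Q-P$ or $Q+P$ lies in $K_\alpha$. The sign is the same for all $\alpha$, since otherwise $2P$ would be a torsion point. As the $K_\alpha$ have trivial intersection, $Q=\pm P$. So the two points have the same image in $H$ and in $F/\pm$. They coincide because $C$ is birational to the fibre product of these two curves. This proves the claim.

Choose a point of $C$ and use its images as base points for the Abel maps. We obtain an embedding $C\subset Y\subset\prod_\alpha JH_\alpha$. Its image passes through the origin and lies in the subgroup on which all the norm maps $JH_\alpha\ra JH$ agree. The norm maps are surjective, so the identity component of this subgroup has dimension
$$2+\sum_\alpha(\dim JH_\alpha-2)=2+2\sum_{p\mid N}(p-1).$$
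It contains $C$, because $C$ is connected.
\end{proof}

For example, $N=105$ gives a smooth hyperelliptic curve of genus $11026$ in an abelian variety of dimension $26$. To finish, we choose $N$ as in Landau's estimate for the maximal order of a permutation.

\begin{thm}\label{thm:growth}
As $n\ra\infty$, we have
$$\exp\Big((\sqrt2+o(1))\sqrt{n\log n}\Big)\ \leq\ \gamma(n)\ \leq\ 2^{2n-1}-1.$$
\end{thm}

\begin{proof}
The upper bound is \eqref{eq:upper}. For the lower bound, let $x$ be the largest integer with $2+2\sum_{p\leq x}(p-1)\leq n$, and put $N=\prod_{p\leq x}p$. The prime number theorem gives $n\sim x^2/\log x$ and $\log N\sim x$. Hence $x\sim\sqrt{(n\log n)/2}$. Taking the product of the abelian variety of Proposition \ref{prop:embedding} with any abelian variety of the missing dimension, we get $\gamma(n)\geq N^2+1$. Therefore
$$\log\gamma(n)\geq(2+o(1))\,x=(\sqrt2+o(1))\sqrt{n\log n}.\qedhere$$
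\end{proof}

\begin{thebibliography}{BOPY}

\bibitem[BL]{BL} Ch. Birkenhake, H. Lange, \textit{Complex Abelian Varieties}, 2nd ed., Grundlehren der Mathematischen Wissenschaften 302, Springer, 2004.

\bibitem[BT]{BT} F. Bogomolov, Yu. Tschinkel, \textit{Unramified correspondences}, in: Algebraic Number Theory and Algebraic Geometry, Contemp. Math. 300, Amer. Math. Soc., 2002, 17--25.

\bibitem[BGS]{BGS} P. Bor\'owka, P. Grossi, A. Shatsila, \textit{Hyperelliptic curves on $(1,d)$ abelian surfaces for $d\leq15$}, arXiv:2610.40989.

\bibitem[BO]{BO} P. Bor\'owka, A. Ortega, \textit{Hyperelliptic curves on $(1,4)$-polarised abelian surfaces}, Math. Z. 292 (2019), 193--209.

\bibitem[BS]{BS} P. Bor\'owka, G. K. Sankaran, \textit{Hyperelliptic genus 4 curves on abelian surfaces}, Proc. Amer. Math. Soc. 145 (2017), 5023--5034.

\bibitem[BOPY]{BOPY} J. Bryan, G. Oberdieck, R. Pandharipande, Q. Yin, \textit{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. 5 (2018), 398--463.

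\bibitem[F]{F} J. Fay, \textit{Theta Functions on Riemann Surfaces}, Lecture Notes in Mathematics 352, Springer, 1973.

\bibitem[HMM]{HMM} K. Honigs, G. McDonald, P. M. McDonald, \textit{An approach to curves in abelian surfaces using Fourier--Mukai and quadratic forms}, arXiv:2608.23779.

\bibitem[KLM]{KLM} A. L. Knutsen, M. Lelli-Chiesa, G. Mongardi, \textit{Severi varieties and Brill--Noether theory of curves on abelian surfaces}, J. Reine Angew. Math. 749 (2019), 161--200.

\bibitem[R]{R} S. Rose, \textit{Counting hyperelliptic curves on an abelian surface with quasi-modular forms}, Commun. Number Theory Phys. 8 (2014), 243--293.

\end{thebibliography}

\end{document}
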